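# Finite-size spin matrix elements of the superintegrable $\mathbb Z_N$ chain between arbitrary Onsager sectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the finite-size Ising spin matrix elements to the superintegrable chiral Potts chain, for every $N$, every length, every power of the spin and every pair of eigenstates. The squared matrix element is a product of Bugrij–Lisovyy type times a ratio of explicit determinants built from solutions of Baxter's equation. This fixes the scalar factors which Iorgov et al. left undetermined outside the ground state Onsager sectors.

## 1. Introduction

Correlation functions of the Ising model on a cylinder are finite sums of spin matrix elements. Bugrij and Lisovyy [1] conjectured a factorized formula for these. Von Gehlen, Iorgov, Pakuliak and Shadura [2], partly with Tykhyy [3], proved it by regarding the Ising model as an $N=2$ case of the $\mathbb Z_N$ Baxter–Bazhanov–Stroganov (BBS) or $\tau^{(2)}$ model [4]. The formula was later rederived from elliptic determinants [5], and extended to the XY chain [6] and the general homogeneous free-fermion model [7]. All these results concern $N=2$.

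The $\mathbb Z_N$ counterpart of the Ising chain is the superintegrable chiral Potts chain [8]. Its states fall into irreducible modules of the Onsager algebra, called Onsager sectors [9–13]. Starting from two relations found by Baxter [14], Iorgov, Shadura, Tykhyy, Pakuliak and von Gehlen [15] showed, for generic sector parameters, that the spin matrix elements between two sectors factorize up to one scalar. They could fix this scalar only for two ground state sectors; see also [16]. Completing their programme is posed as a problem in [5]. The scalars are needed for correlations at finite distance, where intermediate states from excited sectors contribute. The determinant formulas of [17] for the BBS model require generic parameters. They do not cover the superintegrable point, where the operator $B$ used for separating variables is nilpotent.

Here we calculate the scalar for every pair of sectors. The result, formula (38), holds for a two-parameter transfer matrix which at $N=2$ is the row-to-row Ising transfer matrix. It therefore contains the case solved in [2]. We assume nothing about simplicity or genericity of Bethe roots.

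In bond variables the spin operator only changes a twist, so its matrix elements are scalar products of Bethe vectors. The difficulty is that the lowest vectors of two sectors usually have different particle numbers. One then needs states with exact complete strings [18], for which Slavnov's determinant [19] vanishes. We obtain these states by varying the twist, and find a combination of them whose overlap is a single determinant.

Section 2 defines the model. Section 3 treats the twisted transfer matrix, and Section 4 the physical twist. The description of the sectors in Section 4 goes back to [9–13]; we derive it because we need the norms and phases of particular basis vectors. Section 5 obtains the factorization of [15] for the transfer matrix, without genericity. Section 6 calculates the scalar and states the main result. Section 7 gives the quantum chain limit and examples, and Section 8 concludes.

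## 2. The superintegrable model

### 2.1. The chain and the Onsager algebra

Let $N,n\ge2$ and $\omega=e^{2\pi i/N}$. Each site $j\in\mathbb Z_n$ carries a spin $\nu_j\in\mathbb Z_N$. The operator $\mathbf u_j$ multiplies by $\omega^{\nu_j}$, and $\mathbf v_j$ raises $\nu_j$ by one. The function
$$\mathsf h(Y)=\sum_{l=1}^{N-1}\frac{Y^l}{1-\omega^{-l}}$$
equals $(N-1)/2-p$ at $Y=\omega^p$, $0\le p<N$. Put
$$A_0=-\frac1N\sum_j\mathsf h(\mathbf u_{j-1}^{-1}\mathbf u_j),\qquad A_1=-\frac1N\sum_j\mathsf h(\mathbf v_j).$$
For $\mathsf k',g_0,g_1>0$ we consider
$$\mathcal H=N(A_0+\mathsf k'A_1),\qquad \mathbf T=e^{-g_0A_0}e^{-2g_1A_1}e^{-g_0A_0}.\tag{1}$$
For $N=2$ these are the quantum Ising chain and the Ising transfer matrix with $g_0=2K_x$, $g_1=2K_y^*$.

The Hermitian operators $A_0,A_1$ generate a representation of the Onsager algebra [8]. By the classification in [20, 21], each irreducible invariant subspace is a tensor product of irreducible $sl_2$ modules on which
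$$A_0=\alpha+\sum_iJ_i^z,\qquad A_1=\beta+\sum_i(x_iJ_i^z+y_iJ_i^x).\tag{2}$$
The $x_i\in(-1,1)$ are distinct and $y_i=(1-x_i^2)^{1/2}$. We write $A_1=H+\frac12(E+F)$, where $H$ commutes with $A_0$ and $E=F^\dagger$ raises it by one.

Let $S=\mathbf u_n^r$, $1\le r<N$. It commutes with $A_0$ and changes the eigenvalue of $-\mathsf h(\mathbf v_n)$ by $-r$ or $N-r$. This gives Baxter's relations [14]:
$$[A_0,S]=0,\qquad \left(\operatorname{ad}A_1+\tfrac rN-\tfrac12\right)^2S=\tfrac14S.\tag{3}$$

### 2.2. Bond variables and the $L$-operator

Define $\mu_j\in\{0,\dots,N-1\}$ by $\mu_j\equiv\nu_j-\nu_{j-1}$. Let $W$ be the space with orthonormal basis $|\mu_1,\dots,\mu_n\rangle$, and $W_M$ its subspace of *level* $\sum\mu_j=M$. Let $Z_j=\omega^{\mu_j}$, and let $X_j$ raise $\mu_j$ modulo $N$.

The vectors $N^{-1/2}\sum_{\nu_n}\omega^{-\rho\nu_n}|\nu\rangle$ identify the spin states of charge $\prod\mathbf v_j=\omega^\rho$ with $\bigoplus_{N|M}W_M$. In this identification $S$ lowers $\rho$ by $r$ and acts as the identity on $W$. On $W_M$ we have $NA_0=M-(N-1)n/2$. Also $NA_1=-\sum\mathsf h_j$, where
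$$\mathsf h_j=\mathsf h(X_jX_{j+1}^{-1})\quad(j<n),\qquad \mathsf h_n=\kappa^{-\mu_1}\mathsf h(X_nX_1^{-1})\kappa^{\mu_1},$$
and $\kappa=\omega^\rho$. We use this definition for any *twist* $\kappa$ with $|\kappa|=1$.

The BBS $L$-operator we need is
$$L_j(t)=\begin{pmatrix}1\\X_j^{-1}\end{pmatrix}(1,\,-tX_j)+\xi_j\begin{pmatrix}t\\X_j^{-1}\end{pmatrix}Z_j\,(-1,\,X_j).\tag{4}$$
It obeys the six-vertex intertwining relation for all $\xi_j$ [2, 4]. Except when differentiating, we set $\xi_j=1$. Write
$$L_1\cdots L_n=\begin{pmatrix}A&tb\\C&D\end{pmatrix},\qquad \mathbf t(t)=A(t)+\kappa D(t).$$
The $b(t)$ commute, have degree $n-1$, and raise the level by one.

Let $U=\omega^nZ_1\cdots Z_n$, and let a star denote complex conjugation. From (4),
$$A(t)^\dagger U=D(\omega t^*),\quad D(t)^\dagger U=A(\omega t^*),\quad b(t)^\dagger U=\omega C(\omega t^*).\tag{5}$$
Hence the $\mathbf t(t)$ are commuting normal operators.

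Put $z=t^N$. By Tarasov's averaging theorem [22], the products of the monodromy entries over $t,\omega t,\dots,\omega^{N-1}t$ are scalars, obtained by multiplying the averaged $L$-operators. With only $\xi_1$ different from 1, this gives
$$\prod_{h=0}^{N-1}b(\omega^ht)=\pm(1-\xi_1^N)(1-z)^{n-1}.\tag{6}$$

Let $\partial_j=\partial/\partial\xi_j$. We split $\partial_jL_j=(\partial_j^0+\partial_j^-+\partial_j^+)L_j$. Here $\partial^-L$ has the single entry $t|0\rangle\langle N-1|$ in position $(1,2)$, and $\partial^+L$ has the single entry $-|N-1\rangle\langle0|$ in position $(2,1)$. By the grading, each part preserves the intertwining relation to first order. The parts $\partial^0$ and $\partial^-$ also preserve $C|0\rangle=0$, where $|0\rangle$ spans $W_0$.

With $Y=X_1X_2^{-1}$, the terms of $L_1L_2$ that do not commute with $\mathsf h_1$ contain $Z_1(1-Y)$ or $(1-Y)Z_2$. These are eigenvectors of $\operatorname{ad}\mathsf h_1$ with eigenvalues $1$ and $-1$. With $\mathsf K=\operatorname{diag}(1,\kappa)$ we obtain relations of Sutherland's type [23]:
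$$\begin{aligned}[\mathsf h_j,L_jL_{j+1}]&=(\partial_j-\partial_{j+1})L_jL_{j+1},\\ [\mathsf h_n,L_n\mathsf KL_1]&=(\partial_n-\partial_1^0-\kappa^N\partial_1^--\kappa^{-N}\partial_1^+)L_n\mathsf KL_1.\end{aligned}\tag{7}$$
For $\kappa^N=1$ they sum to $[A_1,\mathbf t]=0$.

## 3. Eigenvectors of the twisted transfer matrix

Let $\mathcal P_M$ be the polynomials of degree at most $M$, and let $\Delta$ denote a Vandermonde product. A *string* is the set of $N$ solutions of $t^N=z_0$. We abbreviate
$$a(t)=(1-t)^n,\qquad \phi(t)=\frac{(1-z)^n}{a(t)},\qquad \operatorname{Tr}f=\sum_{h=0}^{N-1}f(\omega^ht).$$

### 3.1. Vectors generated by $b(t)$

For $R=c\prod_{i=1}^M(t-v_i)$ put $\mathbb B(R)=c^{n-1}\prod_i b(v_i)$. This is a resultant, so it extends polynomially to all of $\mathcal P_M$ and is multiplicative. By (6), it vanishes if $R$ has a factor $z-z_0$.

The vectors $\mathbb B(R)|0\rangle$ span $W_M$. Otherwise, at the least level $M>0$ where they do not, the covectors annihilated by all $b(t)$ form a nonzero space invariant under $A(t)$ and $D(t)$. The quantum determinant
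$$A(t)D(\omega t)-\omega t\,b(t)C(\omega t)=(1-t)^{2n}U$$
shows that $A(t)$ is invertible on that space for $t\ne1$. But $A(t)$ is triangular, and each of its eigenvalues $\prod_j(1-t\omega^{\mu_j})$ at positive level has a zero different from 1.

Regard the $n$ coefficients of $b(t)$ as independent variables. The condition $\prod_hb(\omega^ht)=0$ consists of $n$ forms of degree $N$ whose only common zero is the origin. The quotient ring therefore has dimension $N^n=\dim W$, so there are no other relations. Consequently
$$\langle\Phi|\ \longmapsto\ \Phi^\wedge=\Delta(v)\,\langle\Phi|b(v_1)\cdots b(v_M)|0\rangle\tag{8}$$
identifies $W_M^*$ with those elements of $\Lambda^M\mathcal P_{n+M-2}$ which vanish whenever $N$ of the variables form a string.

For $f_1,\dots,f_M\in\mathcal P_{n+M-2}$ and $R\in\mathcal P_M$, define the Sylvester-type determinant
$$[f_1,\dots,f_M\,|\,R]=\det(f_1,\dots,f_M,R,tR,\dots,t^{n-2}R),\tag{9}$$
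whose columns are coefficients in the monomial basis. For $R=c\prod(t-v_i)$ it equals $\pm c^{n-1}\det(f_l(v_i))/\Delta(v)$.

### 3.2. The Baxter equation

On $W_M$ put $\eta=\kappa\omega^{n+M}$. Let $\tau(t)$ be a polynomial with the same constant and leading coefficients as $\mathbf t(t)$. Then
$$(\nabla f)(t)=t^{-1}\big(a(t)f(\omega t)+\eta\,a(t/\omega)f(t/\omega)-\tau(t)f(t)\big)\tag{10}$$
maps $\mathcal P_M$ to $\mathcal P_{n+M-2}$. For $R=\prod_{l=1}^M(t-v_l)$, the usual off-shell action [24] reads
$$(\mathbf t(v_0)-\tau(v_0))\,\mathbb B(R)|0\rangle=v_0\sum_{i=0}^M\frac{(\nabla R)(v_i)}{\prod_{l\ne i}(v_i-v_l)}\prod_{l\ne i}b(v_l)|0\rangle .\tag{11}$$
Thus a solution of Baxter's equation $\nabla Q=0$ gives a vector $\mathbb B(Q)|0\rangle$ with eigenvalue $\tau$.

As in Belliard and Slavnov [25], pair (11) with a covector and permute $v_0,\dots,v_M$. The resulting $M+1$ polynomials $R$ span $\mathcal P_M$. Hence $\langle\Phi|$ has eigenvalue $\tau$ if and only if
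$$\nabla f\wedge\Phi^\wedge=0\quad\text{for all }f\in\mathcal P_M.\tag{12}$$
A nonzero $M$-vector has at most $M$ independent linear divisors. So every eigenvalue has a nonzero solution $Q\in\mathcal P_M$. If $Q$ is unique up to a factor, the eigenvalue is simple.

The recursion $\nabla Q=0$ also shows the following. If $Q$ vanishes at $1$, or at $\omega$, or at two nonzero points $u,\omega u$, then it vanishes on a whole string.

The reflection $\mu_j\to N-1-\mu_j$ and a diagonal change of basis turn $\mathbf t$ into $\eta A+\omega^MD$ on $W_{(N-1)n-M}$. Each eigenvalue therefore has a second polynomial, as in [26]. It has degree at most $(N-1)n-M$ and satisfies
$$\tau\tilde Q=\eta\,a(t)\tilde Q(\omega t)+a(t/\omega)\tilde Q(t/\omega).\tag{13}$$
Put $\operatorname{Wr}(f,g)=f(\omega t)g(t)-\eta f(t)g(\omega t)$. For any rational $f$ and any solution of (13),
$$t\,\tilde Q\,\nabla f=\mathcal W(t)-\mathcal W(t/\omega),\qquad \mathcal W=a\operatorname{Wr}(f,\tilde Q).\tag{14}$$

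### 3.3. Scalar products for $\kappa^N\neq1$

By (14), $a\operatorname{Wr}(Q,\tilde Q)$ is a polynomial in $z$. It has degree at most $n$ and a zero of order $n$ at $z=1$. It is nonzero, since otherwise $Q/\tilde Q$ would be multiplied by $\eta$ under $t\to\omega t$. We may thus normalize $\tilde Q$ by
$$\operatorname{Wr}(Q,\tilde Q)=(1-\eta^N)\phi .\tag{15}$$
The Wronskian is nonzero for every nonzero solution $Q$, so $Q$ is unique up to a factor. By (15), $Q$ has degree $M$, has $Q(0)\ne0$, and contains no string. We set $Q(1)=1$ and $\Psi=\mathbb B(Q)|0\rangle$.

Slavnov's formula [19], for the zeros $u_j$ of $Q$, is
$$\langle0|\prod_jC(u_j)\prod_ib(v_i)|0\rangle=e^{i\vartheta}\prod_ja(u_j)\,\frac{\det\big(v_i^{-1}\,\partial\tau(v_i)/\partial u_j\big)}{\det\big(1/(v_i-u_j)\big)}.$$
Here $\tau$ is expressed through the $u_j$ by Baxter's equation, and the phase depends only on $M$ and $\kappa$. We have $t^{-1}\partial\tau/\partial u_j=-Q^{-1}\nabla\big(Q/(t-u_j)\big)$. Also, by (5), $Q(\omega t^*)^*$ solves Baxter's equation and so equals $Q(\omega)^*Q(t)$. Changing basis in $\mathcal P_M/\mathbb CQ$ gives
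$$\langle\Psi|\mathbb B(R)|0\rangle=e^{i\vartheta}\,[\nabla(1-t),\dots,\nabla(1-t)^M\,|\,R].\tag{16}$$
The phase now depends only on $M$, $\kappa$ and $Q(\omega)$, continuously. The columns are independent, so $\Psi\ne0$.

Multiple zeros of $Q$ cause no difficulty here or in the next subsection. The identities used hold for arbitrary vacuum eigenvalues [24] and are regular when zeros merge. One may therefore split the zeros and multiply $a$ by a polynomial close to 1 that restores the Bethe equations. This is possible because $a(t)Q(\omega t)$ is coprime to $Q(t)$.

### 3.4. Action of $H$ and $F$

For a monodromy matrix split into two blocks, with vacuum eigenvalues $a_1,d_1$ and $a_2,d_2$, one has [24]
$$\prod_ib(u_i)|0\rangle=\sum_{I\sqcup J}\ \prod_{i\in I,\,j\in J}\frac{\omega u_j-u_i}{u_j-u_i}\ \prod_{i\in I}d_2(u_i)b_1(u_i)\prod_{j\in J}a_1(u_j)b_2(u_j)\,|0\rangle .$$
Let $\Psi^\circ$ be the Bethe vector built from $L_n\mathsf KL_1\cdots L_{n-1}$. Comparing the two expansions by means of the Bethe equations gives
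$$\Psi=\Psi^\circ\prod_j\frac{\omega\xi_n-u_j}{1-\xi_nu_j}.$$
This may be differentiated at fixed $Q$ along $\partial_n^0-\partial_1^0$ and along any $\partial_j^-$, since these leave the Bethe equations unchanged.

The level-preserving and level-lowering parts of each $\mathsf h_j$ annihilate $|0\rangle$. Apply the corresponding parts of (7) to $\Psi$ for $j<n$, and to $\Psi^\circ$ for $j=n$. The sums telescope, leaving
$$H\Psi=\mathcal E\Psi,\qquad N\mathcal E=(t\partial_t\log Q)(1)+(t\partial_t\log Q)(\omega)-M,\tag{17}$$
$$F\Psi=\tfrac2N(\kappa^N-1)\,\partial_1^-\Psi .\tag{18}$$

## 4. Onsager sectors

### 4.1. The polynomials of a sector

Now let $\kappa=\omega^\rho$ and let all levels be multiples of $N$, so that $\eta=\omega^{\rho+n}$. Fix an eigenvalue $\tau$ of $\mathbf t$, with eigenspace $V$.

Let $Q$ be a nonzero solution of $\nabla Q=0$ of least degree. Let $M$ be the least multiple of $N$ with $M\ge\deg Q$, and regard $Q$ as an element of $\mathcal P_M$. Since $\nabla$ commutes with functions of $z$, $Q$ has no factor $z-z_0$. In particular we may set $Q(1)=1$.

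The order $p$ of $Q$ at $t=0$ satisfies $p<N$ and $\omega^p\in\{1,\eta\}$. Define $0\le\tilde p<N$ by $\omega^{p-\tilde p}=\eta$. Then $p\tilde p=0$, and $\tilde Q=t^{\tilde p-p}Q$ solves (13). Put
$$P(z)=\operatorname{Tr}\frac{\phi(t)}{Q(\omega t)\tilde Q(t)},\qquad m=\left\lfloor\frac{(N-1)n-M-\deg\tilde Q}{N}\right\rfloor.\tag{19}$$

For $\varpi=1/(a(t)Q(\omega t)\tilde Q(t))$, Baxter's equation gives
$$\varpi(t)+\varpi(t/\omega)=\frac{\tau(t)}{a(t)a(t/\omega)Q(\omega t)\tilde Q(t/\omega)}.$$
So the poles in (19) at nonzero zeros of $Q$ cancel in pairs. The pole at $t=0$ has order less than $N$ and disappears in the trace. Thus $P$ is a polynomial, and near $t=1$
$$P(t^N)=\frac{\phi(t)}{Q(\omega t)\tilde Q(t)}+O((1-t)^n).\tag{20}$$
In particular $P(1)\ne0$.

For rational $f$ we have
$$\frac{\operatorname{Wr}(f,\tilde Q)}{Q(\omega t)\tilde Q(t)}=\frac fQ(\omega t)-\frac fQ(t).\tag{21}$$
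If $\nabla f=0$, then $a\operatorname{Wr}(f,\tilde Q)$ depends only on $z$, and the trace of (21) shows that it vanishes. The polynomial solutions are therefore exactly $Q(t)G(z)$, with $G$ a polynomial. It follows that $V=\bigoplus_{k\ge0}V_k$, where $V_k=V\cap W_{M+kN}$.

### 4.2. The two lowest levels

By (14), the image of $\nabla$ satisfies $\operatorname{Tr}(t\tilde Qf)=0$. Any wedge product of polynomials satisfying this condition vanishes on strings. Applying (8) and (12) to the $M$-dimensional space $\nabla\mathcal P_M$ gives $\dim V_0=1$.

Let $\mathcal K\subset\mathcal P_{n+M+N-2}$ be defined by $\operatorname{Tr}(t\tilde Qf)=0$. This trace is a polynomial in $z$ without constant term, of degree at most $n-m$. Since $\dim\nabla\mathcal P_{M+N}=M+N-1$,
$$\dim\big(\mathcal K/\nabla\mathcal P_{M+N}\big)\ge m.\tag{22}$$
Wedging with a basis of $\nabla\mathcal P_{M+N}$ embeds this quotient in the space of left eigenvectors. Hence $\dim V_1\ge m$.

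### 4.3. The limit of the twist

Put $\kappa=\omega^\rho e^\epsilon$, with $\epsilon$ small and imaginary. (Such limits for the XXZ chain are studied in [27].) For $\epsilon\ne0$ the spectrum on each level is simple. Rellich's theorem [28], applied to a Hermitian combination of the coefficients of $\mathbf t$, gives orthonormal eigenvectors analytic at $\epsilon=0$. We call *branches* those whose eigenvalue tends to $\tau$. The limits of the branches of level $M+kN$ form a basis of $V_k$.

On a branch choose the solution $Q_\epsilon=QG+\epsilon\dot Q+\cdots$ analytic, with $G\ne0$ and $\deg G\le k$. Solving (15) gives
$$\tilde Q_\epsilon=Q_\epsilon\sum_{h=0}^{N-1}\frac{\eta^h\phi(\omega^ht)}{Q_\epsilon(\omega^ht)Q_\epsilon(\omega^{h+1}t)}\ \longrightarrow\ \tilde Q\,\frac PG .$$
Therefore $G$ divides $P$ and $\deg(P/G)\le m-k$. As $G(1)\neq0$, we can keep $Q_\epsilon(1)=1$.

For $k=0$ we obtain $\deg P\le m$. Moreover, the limits of (16) and (17) hold for $\Omega=\mathbb B(Q)|0\rangle$. Thus $\Omega$ is nonzero and spans $V_0$. Denote its $H$-eigenvalue by $\mathcal E_0$.

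The first-order terms of (15) and of Baxter's equation are
$$\frac PG\operatorname{Wr}(\dot Q,\tilde Q)\equiv-N\phi\pmod G,\qquad \nabla\dot Q=-G\,\dot\nabla Q.\tag{23}$$

*Location of the strings.* Let $k=1$, so that $G=G_x=\frac12(1-x+(1+x)z)$ for some $x\in\mathbb C$. By (6),
$$\mathbb B(G_x)=0,\qquad \partial_1^-\mathbb B(G_x)=\pm N,\tag{24}$$
with a sign independent of $x$. Hence $\Psi_\epsilon=\epsilon\Phi+O(\epsilon^2)$, and (17), (18) give
$$F\Phi=\pm2N\,\Omega,\qquad H\Phi=(\mathcal E_0+x)\Phi .$$
So $\Phi$ is not orthogonal to $E\Omega$. Now $\Omega$ is the lowest vector of an irreducible module (2), and $x$ must be one of its points $x_i$. Thus $G$ has the negative zero $(x-1)/(x+1)$. By (23) this zero of $P$ is simple, because no string divides $\phi$.

*The limit depends only on $G$.* Suppose $G=\prod_{j\in s}G_{x_j}$ with $|s|=k$, where the corresponding zeros $z_j$ of $P$ are distinct, negative and simple. By (23), $\dot Q/G$ has on the string $z_j$ the principal part $\chi_j/(z-z_j)$, where $\deg\chi_j<N$ and
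$$\nabla\chi_j\equiv0,\qquad \operatorname{Wr}(\chi_j,\tilde Q)\equiv-\frac{N\phi}{\partial_zP(z_j)}\pmod{z-z_j}.\tag{25}$$
These conditions do not involve $s$. They determine $\chi_j$ on the string up to a multiple of $Q$. Indeed, the difference of two solutions agrees with a multiple of $Q$ at two adjacent points, and then everywhere by the recursion.

Factor $Q_\epsilon$ according to the string $z_j$ that its zeros approach, with one more factor for the remaining zeros. Normalize each factor at $t=1$. For $j\in s$, the operator $\mathbb B$ of the $j$th factor is $\epsilon\,\mathbf b_j+O(\epsilon^2)$. The first variation of that factor is fixed by $\chi_j$, up to variations that keep a complete string. Since $\mathbb B$ vanishes on those, $\mathbf b_j$ is independent of $s$ and of the branch. Thus $\Psi_\epsilon=\epsilon^k\Phi_s+O(\epsilon^{k+1})$, with $\Phi_s$ determined by $s$ and $\Phi_\emptyset=\Omega$. Leibniz's rule, (17), (18) and (24) give
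$$H\Phi_s=\Big(\mathcal E_0+\sum_{j\in s}x_j\Big)\Phi_s,\qquad F\Phi_s=\pm2N\sum_{j\in s}\Phi_{s\setminus j}.\tag{26}$$

*Counting.* Distinct branches are orthogonal, so for $k=1$ they have distinct zeros. Since $\dim V_1\ge m\geq\deg P$, the polynomial $P$ has exactly $m$ zeros, all simple and negative. The module generated by $\Omega$ contains all $m$ points
$$x_j=\frac{1+z_j}{1-z_j},$$
so its dimension is at least $2^m$.

Every branch now satisfies the supposition of the previous step. We use induction on $k$. If all subsets of size $k-1$ occur, with $\Phi_s\neq0$, then (26) shows that $\Phi_s\ne0$ on each branch of size $k$. Hence $\dim V_k\le\binom mk$. The module generated by $\Omega$ forces equality, so all subsets of size $k$ occur.

Therefore $V=(\mathbb C^2)^{\otimes m}$ is a single Onsager sector. Separating $H$-eigenvalues in (26) gives the normalization we need:
$$\Phi_s=\prod_{j\in s}\Big(\pm\frac{2N}{y_j}J_j^+\Big)\,\Omega .\tag{27}$$
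Finally, $\beta=\mathcal E_0+\frac12\sum x_j$. The logarithmic derivative of (20) at $t=1$, together with (17), yields
$$\alpha=\frac MN+\frac m2-\frac{(N-1)n}{2N},\qquad \beta=\frac{p-\tilde p}N-\alpha .\tag{28}$$

## 5. The spin operator between two sectors

Let $V,V'$ have charges $\rho$ and $\rho'\equiv\rho+r$. Primes will refer to $V'$. We may assume $M-M'=kN\ge0$, since otherwise we consider $S^\dagger=\mathbf u_n^{N-r}$. Put
$$\sigma_\pm=2(\alpha-\alpha')\pm2\left(\beta-\beta'+\tfrac rN-\tfrac12\right),\qquad \sigma=\tfrac12(\sigma_++\sigma_-).\tag{29}$$
By (28), $m'-m=2k-\sigma$.

### 5.1. Solution of Baxter's relations

Identify each $\mathbb C^2$ in $V'$ with its dual by the singlet. The block of $S$ becomes a vector $\psi\in(\mathbb C^2)^{\otimes d}$, $d=m+m'$. In this section $x_1,\dots,x_d$ lists the points of both sectors.

Consider the Lie algebra $\mathbb C[x]J^z\oplus y\mathbb C[x]J^+\oplus y\mathbb C[x]J^-$, where $y^2=1-x^2$. Let it act by evaluation at the $d$ points, plus the character $f(x)J^z\mapsto(\sigma_+f(1)+\sigma_-f(-1))/4$. For $\mathsf a_0=J^z$ and $\mathsf a_1=xJ^z+yJ^x$, the relations (3) become
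$$\mathsf a_0\psi=0,\qquad(\mathsf a_1^2-\tfrac14)\psi=0.$$
The first says that $q=(d-\sigma)/2$ spins point up.

The left ideal generated by these two relations is stable under the derivation $\partial=(1-x^2)\,d/dx$. To see this, decompose $\mathsf a_0=\mathsf a^++\mathsf a^0+\mathsf a^-$ under $\operatorname{ad}\mathsf a_1$. Then $\partial\mathsf a_0=0$ and $\partial\mathsf a_1=\mathsf a^++\mathsf a^-$. In the quotient by the ideal write $1=v_++v_-$, with $\mathsf a_1v_\pm=\pm\frac12v_\pm$. The relation $\mathsf a_0\cdot1=0$ implies $\mathsf a^\pm v_\pm=0$. Hence the anticommutator $\partial(\mathsf a_1^2)=\{\mathsf a_1,\mathsf a^++\mathsf a^-\}$ annihilates $v_+$ and $v_-$, as required.

We may therefore apply $e^{\delta\partial}$ to the second relation. With $\zeta=-\coth\delta$, this flow sends $x$ to $-\zeta+(\zeta^2-1)/(\zeta-x)$, and $y$ to a multiple of $y/(\zeta-x)$. Put $E(\zeta)=\sum_iy_iJ_i^+/(\zeta-x_i)$. The component raising $\mathsf a_0$ by one is
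$$\frac{d}{d\zeta}E(\zeta)\psi=\left(\frac{1-\sigma_+}{2(\zeta-1)}+\frac{1-\sigma_-}{2(\zeta+1)}-\sum_i\frac{2J_i^z}{\zeta-x_i}\right)E(\zeta)\psi .\tag{30}$$
This resembles the equation for a level-one vertex operator [29]. The lowering component has $J^+\to J^-$, $J^z\to-J^z$ and $\sigma_\pm\to-\sigma_\pm$.

Suppose first that the $x_i$ are distinct and $\psi\ne0$. Equation (30) is diagonal, and $E(\zeta)\psi$ is rational and regular at $\pm1$. Thus $(1-\sigma_\pm)/2$ are nonnegative integers if $q<d$. Likewise $(1+\sigma_\pm)/2$ are nonnegative integers if $q>0$. Together with $2q=d-\sigma$, this forces
$$\sigma_+,\sigma_-\in\{1,-1\}.\tag{31}$$
For $d=0$ the same follows directly from the two relations.

Put $w_i=(1-x_i)^{\sigma_+/2}(1+x_i)^{\sigma_-/2}$. Label components by the set of up spins. Solving (30) and taking residues gives, for $|T|=q+1$ and $i\in T$,
$$\psi(T\setminus i)=\frac{c_T}{w_i}\,\frac{\prod_{j\notin T}(x_i-x_j)}{\prod_{j\in T\setminus i}(x_i-x_j)},$$
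with $c_T$ independent of $i$. This determines $\psi$ up to a scalar $\mathcal C$. By Laplace expansion, its pairing with a product of spinors $(c_i^+,c_i^-)$ is $\mathcal C\,\mathcal Z_d$, where
$$\mathcal Z_d=\det\big(c_i^+w_i,\dots,c_i^+w_ix_i^{q-1},\ c_i^-,\dots,c_i^-x_i^{d-q-1}\big).\tag{32}$$

A point may also occur in both sectors. Decompose each such pair of spins into singlet and triplet. In a triplet, (30) would give a double pole for $J^z=1$, which is impossible, and no pole for $J^z=0$. So $J^+\psi=0$ in that triplet, and similarly $J^-\psi=0$. Only singlets survive, and we are reduced to distinct points. For $x_1=x_2$,
$$\mathcal Z_d=\pm w_1(c_1^+c_2^--c_1^-c_2^+)\prod_{i>2}(x_i-x_1)\;\mathcal Z_{d-2}.\tag{33}$$
Hence (31) and (32) hold in all cases. For generic points they are Theorems 1 and 2 of [15].

Assume (31) from now on. Define
$$\mathcal N=|\mathcal C|^2\,\Delta(x)^2\Delta(x')^2\prod_jw_j'^2,$$
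where the two Vandermonde products refer to $V$ and $V'$ separately. For $|s|=k$, equations (27) and (32) give
$$\frac{\langle\Phi'_s|\Omega\rangle}{\|\Omega\|\,\|\Omega'\|}=e^{i\vartheta}\sqrt{\mathcal N}\,\Delta(x'_s)^2\prod_{j\in s}\frac{2N\prod_{i=1}^m(x'_j-x_i)}{y'_jw'_j\prod_{l\ne j}(x'_j-x'_l)},\tag{34}$$
with a phase independent of $s$. The scalar product is taken in $W$.

### 5.2. Summation for the eigenvectors of $\mathbf T$

The eigenvectors $|V,\gamma\rangle$ of $\mathbf T$ are normalized products of spinors. Their eigenvalues are $\exp(-2g_0\alpha-2g_1\beta-\sum\gamma_i)$, where
$$\cosh\gamma_i=\cosh g_0\cosh g_1+x_i\sinh g_0\sinh g_1$$
and each $\gamma_i$ may have either sign. Put $\Gamma=\frac12\sinh g_0\sinh g_1$ and
$$\ell_{1,2}=\sinh\frac{g_0+g_1\pm\gamma}2,\qquad \ell_{3,4}=\sinh\frac{\gamma\pm(g_0-g_1)}2,\qquad \theta(\gamma)=\ell_2^{\sigma_+}\ell_4^{\sigma_-}.$$
Diagonalizing a $2\times2$ matrix gives
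$$1-x=\frac{\ell_1\ell_2}\Gamma,\quad 1+x=\frac{\ell_3\ell_4}\Gamma,\quad \frac{c^+}{c^-}=\frac{\ell_1\ell_3}{\Gamma y},\quad (c^-)^2=\frac{\ell_2\ell_4}{\sinh g_0\sinh\gamma}.$$

Extract $c^-\ell_2^{(\sigma_+-1)/2}\ell_4^{(\sigma_--1)/2}$ from each row of (32). The entries become combinations of the $d$ exponentials $e^{l\gamma}$, $l=-\frac{d-1}2,\dots,\frac{d-1}2$. The remaining determinant is therefore a constant times $\prod_{i<j}\sinh\frac12(\gamma_i-\gamma_j)$. With $\bar q=d-q$,
$$\mathcal Z_d^2=\frac{\Gamma^{\sigma^2-\sigma-2\bar q(\bar q-1)}}{(\sinh g_0)^{|\sigma|}}\prod_i\left|\frac{\theta(\gamma_i)}{\sinh\gamma_i}\right|\prod_{i<j}\sinh^2\frac{\gamma_i-\gamma_j}2 .$$
The constant is immediate for $d=0,1$. It follows for all $d$ from (33) at $\gamma_2=-\gamma_1$, where the two spinors are orthonormal. One uses
$$|\theta(\gamma)\theta(-\gamma)|=\Gamma^{2\sigma}w^2,\qquad \sinh\tfrac{\gamma_i+\gamma_j}2\sinh\tfrac{\gamma_i-\gamma_j}2=\Gamma(x_i-x_j).$$

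Dualizing $V'$ replaces each $\gamma'_j$ by $-\gamma'_j$. The same two identities, with $\bar q=m+k$, now give
$$|\langle V,\gamma|S|V',\gamma'\rangle|^2=\mathcal N\,\frac{\Gamma^{2k^2}}{(\sinh g_0)^{|\sigma|}}\,\Pi,\tag{35}$$
$$\Pi=\left|\frac{\prod_i\theta(\gamma_i)}{\prod_j\theta(\gamma'_j)}\cdot\frac{\prod_{i,j}\sinh^2\frac{\gamma_i+\gamma'_j}2}{\prod_{i,l}\sinh\frac{\gamma_i+\gamma_l}2\ \prod_{j,l}\sinh\frac{\gamma'_j+\gamma'_l}2}\right|.$$
The double products run over all ordered pairs, including equal indices.

## 6. Calculation of the scalar factor

### 6.1. Scalar products of states with strings

Let $\nabla'$ be the operator (10) for $V'$. By (25),
$$f_j=\nabla'\big(\chi'_j/(z-z'_j)\big)$$
is a polynomial. Define $M$ further polynomials, which involve only $Q'$ and $\tau'$:
$$Y_l=\begin{cases}(1-t)^{n-l}Q'(\omega t)-\eta'\omega^{-1}(1-t/\omega)^{n-l}Q'(t/\omega),&1\le l\le k,\\ \nabla'(1-t)^l,&k<l\le M.\end{cases}$$
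They are polynomials because $k\le m'<n$.

Apply (16) to the branch $s$ of $V'$. For $l\le k$ replace $(1-t)^l$ by $Q'(1-z)^l$. This is a triangular change of basis with determinant $N^{k(k+1)/2}$. By (23), the new columns are
$$-\epsilon\,\nabla'\big((1-z)^l\dot Q/G\big)+O(\epsilon^2).$$
Modulo $\nabla'\mathcal P_M$, which is spanned by $Y_{k+1},\dots,Y_M$, only the principal parts contribute. They give $-\epsilon\sum_{j\in s}(1-z'_j)^lf_j$. Hence
$$\langle\Phi'_s|\mathbb B(R)|0\rangle=e^{i\vartheta}N^{-k(k+1)/2}\det\big((1-z'_j)^l\big)\,\big[(f_j)_{j\in s},Y_{k+1},\dots,Y_M\,\big|\,R\big].\tag{36}$$
The phase is independent of $s$, because $Q_\epsilon(\omega)\to Q'(\omega)$ on every branch.

This calculation applies at every level of $V'$. At level $M'+N$ it shows that the $f_j$, which lie in $\mathcal K'$ by (14), form a basis of the quotient in (22).

### 6.2. Summation over the strings

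Let $l\le k$ and $e_l=t(1-t)^{-l}$. Then
$$t\tilde Q'Y_l=\mathcal W(t)-\mathcal W(t/\omega),\qquad \mathcal W=a(t)Q'(\omega t)\tilde Q'(t)e_l(t).$$
So $Y_l\in\mathcal K'$. We can therefore write $Y_l=\nabla'f$, where $f$ is the sum of $\sum_j\lambda_{lj}\chi'_j/(z-z'_j)$ and an element of $\mathcal P_{M'+N}$.

By (14), $a\operatorname{Wr}(f,\tilde Q')-\mathcal W$ depends only on $z$. The trace of (21) determines it, and we find
$$\operatorname{Wr}(f,\tilde Q')=Q'(\omega t)\tilde Q'(t)e_l-\phi\,\frac{\operatorname{Tr}e_l}{P'(z)}.$$
Comparing poles with (25) gives $\lambda_{lj}=N^{-1}(\operatorname{Tr}e_l)(z'_j)$.

The function $N^{-1}\operatorname{Tr}e_l$ has its only pole at $z=1$ and vanishes at $z=0$. In the variable $x=(1+z)/(1-z)$ it is thus a polynomial of degree $l$ vanishing at $x=1$. Its leading coefficient is $N^{l-1}2^{-l}$. Since $1-z=2/(1+x)$, the two determinants we need are
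$$\det(\lambda_{lj})_{j\in s}=\pm N^{k(k-1)/2}\,2^{-k(k+1)/2}\,\Delta(x'_s)\prod_{j\in s}(1-x'_j),$$
$$\det\big((1-z'_j)^l\big)_{j\in s}=\pm2^{k(k+1)/2}\,\Delta(x'_s)\prod_{j\in s}(1+x'_j)^{-k}.$$

Now define
$$\mathcal D_{V'V}=[Y_1,\dots,Y_M\,|\,Q].\tag{37}$$
For $V'=V$ this is the determinant in (16). Thus $|\mathcal D_{VV}|=\|\Omega\|^2\ne0$.

Expand the first $k$ columns of (37) in the $f_j$ and use (36). The Vandermonde factors cancel:
$$\mathcal D_{V'V}=e^{i\vartheta}N^{k^2}2^{-k(k+1)}\sum_{|s|=k}\langle\Phi'_s|\Omega\rangle\prod_{j\in s}(1-x'_j)(1+x'_j)^k .$$
Inserting (34) gives
$$|\mathcal D_{V'V}|=\frac{N^{k(k+1)}}{2^{k^2}}\sqrt{\mathcal N}\,\|\Omega\|\,\|\Omega'\|\left|\sum_{|s|=k}\Delta(x'_s)^2\prod_{j\in s}\frac{\pi(x'_j)}{\prod_{l\ne j}(x'_j-x'_l)}\right|,$$
where
$$\pi(x)=(1-x)^{(1-\sigma_+)/2}(1+x)^{k-(1+\sigma_-)/2}\prod_{i=1}^m(x-x_i).$$

For $k=0$ the sum is 1. For $k\ge1$, $\pi$ is a polynomial of degree $k-\sigma+m=m'-k$, with leading coefficient $\pm1$. By the Cauchy–Binet formula the sum is the Hankel determinant $\det(h_{i+l})_{0\le i,l<k}$ of the moments
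$$h_i=\sum_{j=1}^{m'}\frac{(x'_j)^i\,\pi(x'_j)}{\prod_{l\ne j}(x'_j-x'_l)}.$$
Lagrange interpolation gives $h_i=0$ for $i<k-1$, and $h_{k-1}=\pm1$. The sum is therefore $\pm1$, and
$$\mathcal N=\frac{2^{2k^2}}{N^{2k(k+1)}}\,\frac{|\mathcal D_{V'V}|^2}{|\mathcal D_{VV}\mathcal D_{V'V'}|}.$$

### 6.3. Final result

Translation commutes with $\mathbf t$, $A_0$ and $A_1$, so it is a scalar on each sector. The modulus of a matrix element is thus the same at every site. Combining the last formula with (35), we have proved the following.

**Theorem.** *Let $N,n\ge2$ and $1\le r<N$. The vectors $|V,\gamma\rangle$, with $V$ running over the eigenspaces of $\mathbf t$ in all charges, form an orthonormal eigenbasis of $\mathbf T$. Let $V,V'$ have charges $\rho$ and $\rho+r$, and lowest levels with $M-M'=kN\ge0$. The matrix elements of $\mathbf u_j^r$ between them vanish unless the numbers $\sigma_\pm$ given by (28), (29) lie in $\{1,-1\}$. In that case*
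$$\boxed{\;|\langle V,\gamma|\mathbf u_j^r|V',\gamma'\rangle|^2=\frac{|\mathcal D_{V'V}|^2}{|\mathcal D_{VV}\mathcal D_{V'V'}|}\;\frac{(\sinh g_0\sinh g_1)^{2k^2}}{N^{2k(k+1)}(\sinh g_0)^{|\sigma|}}\;\Pi\;}\tag{38}$$
*with $\Pi$ from (35) and $\mathcal D$ from (37). The block of $\mathbf u_j^r$ is nonzero exactly when $\mathcal D_{V'V}\ne0$.*

The determinants depend only on the two solutions of Baxter's equation. They do not depend on the couplings or on the states chosen within the sectors. If $Q$ has $M$ simple zeros $u_i$, then (37) reduces to an $M\times M$ determinant:
$$\mathcal D_{V'V}=\pm\frac{\det\big(Y_l(u_i)\big)}{\Delta(u)\prod_i(1-u_i)^{n-1}}.\tag{39}$$

## 7. Matrix elements for the quantum chain

Put $g_0=2\delta$ and $g_1=2\delta\mathsf k'$, and let $\delta\to0$. The eigenvectors tend to those of $\mathcal H$, with energies
$$N\Big(\alpha+\mathsf k'\beta+\tfrac12\sum_i\varepsilon_i\Big),\qquad \varepsilon_i=\pm(1+2\mathsf k'x_i+\mathsf k'^2)^{1/2}.$$
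Put $\theta_0(\varepsilon)=(1+\mathsf k'-\varepsilon)^{\sigma_+}(1-\mathsf k'-\varepsilon)^{\sigma_-}$. The powers of $\delta$ cancel in (38), which becomes
$$\begin{aligned}|\langle V,\varepsilon|\mathbf u_j^r|V',\varepsilon'\rangle|^2={}&\frac{|\mathcal D_{V'V}|^2}{|\mathcal D_{VV}\mathcal D_{V'V'}|}\,\frac{(4\mathsf k')^{2k^2}}{2^{|\sigma|}N^{2k(k+1)}}\\&\times\left|\frac{\prod_i\theta_0(\varepsilon_i)}{\prod_j\theta_0(\varepsilon'_j)}\cdot\frac{\prod_{i,j}(\varepsilon_i+\varepsilon'_j)^2}{\prod_{i,l}(\varepsilon_i+\varepsilon_l)\prod_{j,l}(\varepsilon'_j+\varepsilon'_l)}\right|.\end{aligned}\tag{40}$$
For two ground state sectors, $Q=Q'=1$ and all three determinants equal 1. This is the case whose normalization was known [14, 15].

**An example with $N=3$.** Take $n=2$ and $r=1$. The sector $V'$ of charge 1 with $Q'=1$ has $P'\propto1+2z$, so $x'=1/3$. The one-dimensional sector $V$ of charge 0 has
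$$Q=\frac{t^2(t+2\omega^2)}{1+2\omega^2},\qquad M=3.$$
Here $k=1$, $\sigma_\pm=1$, $|\mathcal D_{V'V}|=54$ and $|\mathcal D_{VV}|=216$. Formula (40) gives
$$\frac34\cdot\frac{\varepsilon'+1+\mathsf k'/3}{2\varepsilon'}.$$

This can be checked directly. The second factor is the weight of level 3 in the eigenvector of $V'$. In the eigenbasis of $\mathbf v_1$, the level 3 vectors of $V$ and $V'$ are $(0,1,-1)/\sqrt2$ and $(1,1,-2)/\sqrt6$. Their squared overlap is $3/4$.

**The Ising case.** Take $N=2$, $n$ even, $\rho'=0$ and $Q'=1$. Let $Q$ have $2k$ zeros $u_j=i\tan(q_j/2)$, where $e^{inq_j}=1$. Then (39) is a Vandermonde determinant in the $u_j^2$, and
$$|\mathcal D_{V'V}|=2^{k^2+3k}\prod_j|1-u_j|^{1-2k}\prod_{i<j}|u_i+u_j|,\qquad |\mathcal D_{VV}|=(4n)^{2k}\prod_{i<j}\left|\frac{u_i+u_j}{u_i-u_j}\right|^2.$$
For all $\varepsilon_i,\varepsilon'_j<0$ and $\mathsf k'\to0$, the leading term of (40) is
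$$\mathsf k'^{\,2k^2}n^{-2k}\prod_{i<j}\sin^2\frac{q_i-q_j}2 .$$
This agrees for every $k$ with the Ising chain formula of [2].

## 8. Conclusions

Formulas (38) and (40) give the modulus of every spin matrix element of the finite superintegrable $\mathbb Z_N$ chain in terms of the solutions of Baxter's equation. They supply the scalar factors missing in [15], and give an exact criterion for a pair of sectors to be connected by the spin. Every two-point function of the chain in an eigenstate, at any distance and time, is a finite sum of these quantities weighted by the energy and translation eigenvalues.

For $N\ge3$ the dependence on the Bethe roots remains in determinants, and we do not claim that these factorize. We have not treated the thermodynamic limit or the chiral Potts model away from the superintegrable point.

## References

1. Bugrij A I and Lisovyy O 2003 *Phys. Lett.* A **319** 390
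2. von Gehlen G, Iorgov N, Pakuliak S and Shadura V 2009 Factorized finite-size Ising model spin matrix elements from separation of variables *J. Phys.* A **42** 304026
3. von Gehlen G, Iorgov N, Pakuliak S, Shadura V and Tykhyy Yu 2008 *J. Phys.* A **41** 095003
4. Bazhanov V V and Stroganov Yu G 1990 *J. Stat. Phys.* **59** 799
5. Iorgov N and Lisovyy O, Ising correlations and elliptic determinants, arXiv:1012.2856
6. Iorgov N, Form-factors of the finite quantum XY-chain, arXiv:0912.4466
7. Iorgov N and Lisovyy O, Finite-lattice form factors in free-fermion models, arXiv:1102.2145
8. von Gehlen G and Rittenberg V 1985 *Nucl. Phys.* B **257** 351
9. Albertini G, McCoy B M and Perk J H H 1989 *Adv. Stud. Pure Math.* **19** 1
10. Tarasov V O 1990 *Phys. Lett.* A **147** 487
11. Baxter R J 1993 *J. Stat. Phys.* **73** 461
12. Nishino A and Deguchi T, An algebraic derivation of the eigenspaces associated with an Ising-like spectrum of the superintegrable chiral Potts model, arXiv:0806.1268
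13. Roan S-s, Eigenvectors of an arbitrary Onsager sector in superintegrable $\tau^{(2)}$-model and chiral Potts model, arXiv:1003.3621
14. Baxter R J 2009 *J. Stat. Phys.* **137** 798
15. Iorgov N, Shadura V, Tykhyy Yu, Pakuliak S and von Gehlen G, Spin operator matrix elements in the superintegrable chiral Potts quantum chain, arXiv:0912.5027
16. Au-Yang H and Perk J H H, Spontaneous magnetization of the integrable chiral Potts model, arXiv:1003.4805
17. Grosjean N, Maillet J M and Niccoli G, On the form factors of local operators in the Bazhanov–Stroganov and chiral Potts models, arXiv:1309.4701
18. Fabricius K and McCoy B M 2001 *J. Stat. Phys.* **103** 647
19. Slavnov N A 1989 *Theor. Math. Phys.* **79** 502
20. Davies B 1990 *J. Phys.* A **23** 2245
21. Date E and Roan S-s, The structure of quotients of the Onsager algebra by closed ideals, arXiv:math/9911018, section 6
22. Tarasov V O 1992 *Int. J. Mod. Phys.* A **7** Suppl. 1B 963
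23. Sutherland B 1970 *J. Math. Phys.* **11** 3183
24. Korepin V E, Bogoliubov N M and Izergin A G 1993 *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge University Press)
25. Belliard S and Slavnov N A, Why scalar products in the algebraic Bethe ansatz have determinant representation, arXiv:1908.00032
26. Pronko G P and Stroganov Yu G 1999 *J. Phys.* A **32** 2333
27. Miao Y, Lamers J and Pasquier V 2021 *SciPost Phys.* **11** 067
28. Kato T 1966 *Perturbation Theory for Linear Operators* (Springer), chapter II
29. Frenkel I B and Kac V G 1980 *Invent. Math.* **62** 23
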